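# Optimal Pseudo-polynomial Counting for Integer Programs with Few Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** The counting version of Integer Programming, (#IP), asks for the number of non-negative integer solutions of $Ax=b$, where $A$ is an $m\times n$ matrix with entries at most $\Delta$ in absolute value. Feasibility can be decided in time $(m\Delta)^{O(m)}$ times a polynomial. In the known counting algorithms, however, the degree of the polynomial grows with $m$. The best of them, due to Dadush, Dürr, Hamm, Schmidt and Węgrzycki [arXiv 2026], uses about $(n\Delta)^m$ operations.

We solve (#IP) in time $(2\Delta)^{O(m^2)}$ times a fixed polynomial in the input length. Thus exact counting is fixed-parameter tractable in $m$ and $\Delta$. We also prove a *matching* lower bound: the exponent of $\Delta$ cannot be $o(m^2)$ unless $k$-cliques can be found in time $f(k)N^{o(k)}$. So the quadratic exponent, which Eisenbrand and Weismantel removed for feasibility, is necessary for counting. Upper bounds of size at most $U$ on the variables cost a further factor $U^{O(m)}$, and this is optimal as well.

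## 1 Introduction

An instance of *Integer Programming* consists of a matrix $A\in\{-\Delta,\dots,\Delta\}^{m\times n}$ and a vector $b\in\mathbb Z^m$. The feasibility problem (IP) asks whether $Ax=b$ has a solution $x\in\mathbb Z_{\ge0}^n$. The counting problem (#IP) asks how many solutions there are. We write $L$ for the binary length of the input. For counting we assume that the linear relaxation is bounded, since otherwise the answer is zero or infinite.

Papadimitriou [20] gave a pseudo-polynomial algorithm for (IP) with a fixed number of constraints. The exponent in his running time is quadratic in $m$. Fomin, Panolan, Ramanujan and Saurabh [13] asked how far such algorithms can be improved. For feasibility, the exponent turned out to be linear.

**Proposition 1 (Eisenbrand and Weismantel [11], Jansen and Rohwedder [16]).** *(IP) is solvable in time $(2m\Delta)^{O(m)}L^{O(1)}$.*

Knop, Pilipczuk and Wrochna [17] gave a corresponding conditional lower bound. Chen, Mao and Zhang [7] recently obtained an exponent of $\Delta$ that is linear in $m$ for variables with upper bounds too.

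Much less is known about counting. Barvinok's algorithm [3] is polynomial when $n$ is fixed. For few constraints, the following result improves on earlier work of Gribanov and Malyshev [14].

**Proposition 2 (Dadush, Dürr, Hamm, Schmidt and Węgrzycki [9]).** *(#IP) is solvable with $O(n\Delta)^m\log(n\Delta)\log(n\Delta\|b\|_\infty)$ arithmetic operations.*

Comparing the two propositions raises two questions.

First, can counting be as fast as deciding? There can be $(2\Delta+1)^m$ different columns, and then Proposition 2 gives $\Delta^{\Theta(m^2)}$. The lower bounds discussed in [9] are inherited from feasibility and do not explain this gap.

Second, is counting fixed-parameter tractable in $m$ and $\Delta$ at all? Repeated columns can be deleted when deciding feasibility, but they change the count. If column $a$ occurs $n_a$ times, the count is a sum of products $\prod_a\binom{y_a+n_a-1}{y_a}$, which are polynomials in $y$ of degree up to $n$. To our knowledge, all previous algorithms take time $n^{\Omega(m)}$ on such instances.

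We answer both questions. Two preprints of October 2026 claim to refute the Exponential Time Hypothesis (see [19]), so we do not use it. The hypotheses we use instead are defined in Section 2.

**Theorem 1.** *Consider (#IP) with a non-negative matrix $A$.*

1. *Unless* Clique *is solvable in time $g(k)N^{o(k)}$ for a computable $g$, there is no algorithm with running time $f(m)\,\Delta^{o(m^2)}(n\|b\|_\infty)^{o(m)}$ for a computable $f$.*
2. *Unless the $K\times K$ Clique Hypothesis fails, there is no algorithm with running time $2^{o(m^2)}(n\|b\|_\infty)^{o(m)}$, even for $A\in\{0,1\}^{m\times n}$.*
3. *Unless the Satisfiability Hypothesis fails, there is no algorithm with running time $2^{O(m^{2-\varepsilon})}(n\|b\|_\infty)^{O(1)}$ for any $\varepsilon>0$, even for $A\in\{0,1\}^{m\times n}$.*

*All three statements also hold for counting solutions $x\in\{0,1\}^n$.*

We also consider (#IP) *with upper bounds* $x_i\le u_i$, where $u_i\in\mathbb Z_{\ge0}\cup\{\infty\}$. These are not counted among the $m$ constraints. Let $U\ge1$ be an upper bound on the finite $u_i$. Large upper bounds make counting hard even when feasibility is a flow problem.

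**Theorem 2.** *(#IP) with upper bounds is $\#\mathrm W[1]$-hard parameterized by $m$, even if all numbers are given in unary and $A$ is a totally unimodular $0/1$ matrix with at most two ones per column. On these instances there is no algorithm with running time $f(m)(nU\|b\|_\infty)^{o(m)}$ for a computable $f$, unless* Clique *is solvable in time $g(k)N^{o(k)}$ for a computable $g$.*

Our main result is an algorithm that matches both theorems.

**Theorem 3.** *(#IP) with upper bounds is solvable deterministically in time $(2tm\Delta U)^{O(m)}L^{O(1)}$, where $t$ is the number of distinct columns of $A$. In particular, it is solvable in time*
$$(2\Delta)^{O(m^2)}\,U^{O(m)}\,L^{O(1)}.$$

The exponent of $L$ is an absolute constant, and $U=1$ covers both unbounded and binary variables. The first bound is a counting analogue of an optimization algorithm of Rohwedder and Węgrzycki [21] for few distinct variables. When all columns are distinct, Proposition 2 has a better constant in the exponent.

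| Problem | Upper bound | Lower bound |
|---|---|---|
| (#IP), previously | about $(n\Delta)^m$ [9] | those known for (IP) |
| (#IP) | $(2\Delta)^{O(m^2)}L^{O(1)}$ | no $f(m)\Delta^{o(m^2)}(n\Vert b\Vert_\infty)^{o(m)}$ |
| (#IP), $0/1$ matrix | $2^{O(m^2)}L^{O(1)}$ | no $2^{o(m^2)}(n\Vert b\Vert_\infty)^{o(m)}$ |
| (#IP), $0/1$ matrix, upper bounds | $2^{O(m^2)}U^{O(m)}L^{O(1)}$ | no $f(m)(nU\Vert b\Vert_\infty)^{o(m)}$ |

*Figure 1: Summary. The new upper bounds are from Theorem 3, and the conditional lower bounds are from Theorems 1 and 2.*

Theorem 3 gives counting versions of two standard applications of integer programming.

**Corollary 4.**

1. *The binary strings within prescribed Hamming distances of $k$ given strings can be counted in time $2^{O(k^2)}L^{O(1)}$.*
2. *Consider an $n$-fold program with $m$ linking constraints $\sum_iA_ix^i=b$, whose coefficients are at most $\Delta$ in absolute value. Each block $x^i\in\{0,\dots,U\}^w$ may also have arbitrary linear constraints of its own. Counting the solutions is fixed-parameter tractable in $m+w+\Delta+U$.*

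Our algorithm uses integration-by-parts identities. These are classical for hypergeometric integrals [2] and Feynman integrals [8], and related recurrences for numbers of solutions go back to Dahmen and Micchelli [10]. It is also known that multiple binomial sums satisfy linear recurrences [5, 24]. This alone does not give Theorem 3, because the recurrences must be small enough and must not degenerate at the parameters where they are needed. Harvey [15] avoids degeneracy by a deformation when computing coefficients of powers of a polynomial. Our deformation is different, and a maximum principle on a zonotope shows that it works.

**Organization of the paper.** Section 2 fixes notation and states the hypotheses. Section 3 proves Theorems 1 and 2. Section 4 proves Theorem 3 and Corollary 4. Both technical sections start with an overview.

## 2 Preliminaries

**Notation.** We write $[n]=\{1,\dots,n\}$, and $e_1,e_2,\dots$ are the unit vectors. For $a\in\mathbb Z^m$ let $z^a=z_1^{a_1}\cdots z_m^{a_m}$. The coefficient of $z^b$ in $F$ is $[z^b]F$. We use repeatedly that $(1-y)^p\equiv1-y^p\pmod p$ for a prime $p$.

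An integer in $\{0,\dots,2^r-1\}$ is determined by its residues modulo the first $r$ primes larger than $D$. These primes are at most $(r+D)^{O(1)}$, and the integer can be recovered in time $(r+D)^{O(1)}$ by Chinese remaindering.

**Hypotheses.** Clique asks whether a graph on $N$ vertices has a clique of size $k$. Counting such cliques is $\#\mathrm W[1]$-complete parameterized by $k$ [12]. Our hardness results use Turing reductions.

In $K\times K$ Clique [18], the vertices form a $K\times K$ grid, and we seek a clique with one vertex in each row. The *$K\times K$ Clique Hypothesis* [23] says that this problem has no $2^{o(K\log K)}$-time algorithm. The *Satisfiability Hypothesis* [22] says that, for every $\varepsilon>0$, CNF-SAT on inputs of length $L$ has no $O(2^{L^{1-\varepsilon}})$-time algorithm. See [19] for a discussion of both.

## 3 Lower bounds

### 3.1 Overview of the reductions

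It is not hard to express Clique with $O(k)$ constraints whose coefficients are polynomial in $N$. Splitting these coefficients into bits produces $O(k\log N)$ constraints, which is too many. We need $O(k+\log N)$, so we can afford only one constraint with large coefficients.

We first write the number of cliques as a coefficient of a product $\prod_a g_a(z^a)$, where the $a$ are $0/1$ vectors and the $g_a$ are univariate polynomials. Modulo a prime, every $g_a$ agrees up to high degree with a product of geometric series $1/(1-\omega^hy)$. Each series is an unbounded variable with column $a$ and weight $\omega^h$. One additional constraint records the total exponent of $\omega$, and it is the only one with large coefficients. This gives the following lemma.

**Lemma 5.** *Let $G$ be a graph on $N$ vertices, let $2\le k\le N$, and let $1\le\Delta\le N$. The number of $k$-cliques of $G$ can be computed in time $N^{O(1)}$ from the answers to $N^{O(1)}$ instances of (#IP), each with the following properties.*

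- *(a) The matrix has entries in $\{0,\dots,\Delta\}$ and no zero column.*
- *(b) There are $O\big(k+\log N/\log(\Delta+1)\big)$ constraints.*
- *(c) Both $n$ and $\|b\|_\infty$ are $N^{O(1)}$.*

The information about $G$ is carried by residues of the counts. This is why the lemma does not conflict with Proposition 1.

### 3.2 Cliques as a coefficient

Let $V(G)=[N]$, and let $\kappa$ be the number of $k$-cliques. Put $B=kN^2+1$ and $D=B^4$. Let $Y\subseteq\{0,1\}^{2k}$ consist of the unit vectors and the vectors $e_i+e_{k+j}$ for $i,j\in[k]$.

The next proof tests equality by strict convexity. This is Behrend's device [4], used in reductions for example in [1, 6].

**Lemma 6.** *In time $N^{O(1)}$ we can either conclude that $\kappa=0$, or compute $b_0\in\{0,\dots,D\}^{2k}$ and polynomials $g_a\in\mathbb Z[y]$ with $g_a(0)=1$, for $a\in Y$, such that*
$$k!\,\kappa=[z^{b_0}]\prod_{a\in Y}g_a(z^a).\tag{1}$$

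*Proof.* We may assume that $G$ has an edge. Let $E_{ii}=\{(u,u):u\in[N]\}$. For $i\ne j$, let $E_{ij}$ be the set of ordered pairs of adjacent vertices. Encode a pair as
$$\sigma(u,v)=u+Bu^2+B^2v+B^3v^2.$$
Adding $k$ such numbers causes no carries in base $B$, and the sum is less than $D$. Write $r_0,\dots,r_3$ for the base-$B$ digits of $r\in\{0,\dots,D-1\}$. For $i,j\in[k]$ define
$$\tilde g_{e_i+e_{k+j}}=\sum_{(u,v)\in E_{ij}}y^{\sigma(u,v)},\qquad \tilde g_{e_i}=\sum_{r:\ r_0^2=kr_1}y^{D-r},\qquad \tilde g_{e_{k+j}}=\sum_{r:\ r_2^2=kr_3}y^{D-r}.$$

The coefficient of $(z_1\cdots z_{2k})^D$ in $\prod_a\tilde g_a(z^a)$ counts the arrays of pairs $(u_{ij},v_{ij})\in E_{ij}$ that satisfy
$$\Big(\sum_ju_{ij}\Big)^2=k\sum_ju_{ij}^2\ \text{ for all }i,\qquad\Big(\sum_iv_{ij}\Big)^2=k\sum_iv_{ij}^2\ \text{ for all }j.$$
By the equality case of Cauchy–Schwarz, these conditions say that $u_{ij}=u_i$ depends only on $i$ and $v_{ij}=v_j$ depends only on $j$. The sets $E_{ii}$ force $u_i=v_i$, and the other sets force $u_1,\dots,u_k$ to be pairwise adjacent. So the coefficient is $k!\,\kappa$.

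Each $\tilde g_a$ is non-zero and has $0/1$ coefficients. Divide it by its lowest monomial to obtain $g_a$, and lower the target exponent accordingly to obtain $b_0$. If $b_0$ has a negative entry, then $\kappa=0$. ∎

Only terms of degree at most $D$ in the $g_a$ affect (1). Also $k!\,\kappa\le N^k$, so it suffices to evaluate (1) modulo $N^{O(1)}$ primes $p$ with $D<p\le N^{O(1)}$. Fix such a prime. For power series over $\mathbb F_p$, we write $g\approx g'$ if they agree in all degrees up to $D$.

### 3.3 Proof of Theorem 1

Let $\omega$ be a primitive root modulo $p$, found by exhaustive search.

**Claim 7.** *Given $g\in\mathbb F_p[y]$ with $g(0)=1$, we can compute in polynomial time integers $n_0,\dots,n_{D-1}\in\{0,\dots,p-1\}$ such that*
$$g\approx\prod_{h=0}^{D-1}(1-\omega^hy)^{-n_h}.$$

*Proof.* Write $yg'/g=\sum_{r\ge1}\pi_ry^r$. The coefficients $g_r$ of $g$ satisfy $rg_r=\sum_{i=1}^r\pi_ig_{r-i}$. Since $D<p$, the values $\pi_1,\dots,\pi_D$ determine $g$ up to degree $D$.

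For the product in the claim, the corresponding values are $\sum_hn_h\omega^{hr}$. So it suffices to solve $\sum_hn_h\omega^{hr}=\pi_r$ for $r\in[D]$. This Vandermonde system is invertible because $\omega^0,\dots,\omega^{D-1}$ are distinct and non-zero. ∎

*Proof of Lemma 5.* Apply Claim 7 to each $g_a$, obtaining numbers $n_{a,h}$. For every $a$ and $h$, create $n_{a,h}$ variables with column $a$ and *label* $h$. Let $A_0$ be the resulting matrix, and let $\mathbf h$ be the vector of labels.

Every solution $x\ge0$ of $A_0x=b_0$ has $\|x\|_1\le C:=2kD$, and hence $\mathbf h\cdot x\le CD$. Expanding the geometric series in (1) gives
$$k!\,\kappa\equiv\sum_{s=0}^{CD}\omega^s\cdot\#\{x\in\mathbb Z_{\ge0}^n:\ A_0x=b_0,\ \mathbf h\cdot x=s\}\pmod p.\tag{2}$$

It remains to replace the equation $\mathbf h\cdot x=s$ without changing the number of solutions. We use carries, as in [17, 21].

Let $\beta=\Delta+1$, and let $q$ be least with $\beta^q>CD$. Write $\mathbf h=\sum_{r<q}\beta^r\mathbf h^{(r)}$ and $s=\sum_{r<q}\beta^rs^{(r)}$ with digits in $\{0,\dots,\Delta\}$. For a solution $x$ of $A_0x=b_0$, we have $\mathbf h\cdot x=s$ exactly when there are integers $c_1,\dots,c_{q-1}$ with
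$$\mathbf h^{(r)}\cdot x+c_r=s^{(r)}+\beta c_{r+1}\qquad(0\le r<q),$$
where $c_0=c_q=0$. These integers are the carries of the addition, so they are unique and non-negative. They are at most $C$, because $c_r\le C$ implies $c_{r+1}\le(\Delta C+C)/\beta=C$.

For $1\le r<q$, introduce two further variables and the constraints $c_r+c'_r=C$ and $c_r+c''_r=C$. For $r<q-1$, rewrite the digit equation as
$$\mathbf h^{(r)}\cdot x+c_r+\Delta c'_{r+1}+c''_{r+1}=s^{(r)}+\beta C.$$
The last digit equation stays as it is.

All coefficients now lie in $\{0,\dots,\Delta\}$, and every solution counted in (2) has exactly one extension. There are at most $2k+3q$ constraints, where $q=O(1+\log N/\log\beta)$. Properties (a)–(c) follow. ∎

*Proof of Theorem 1.* In each case below, we may add zero rows so that $m$ is a fixed constant multiple of $k$.

For part 1, apply Lemma 5 with $\Delta=\lceil N^{1/k}\rceil$. Then $m=O(k)$, and the assumed algorithm takes time $f(m)(2N^{1/k})^{o(k^2)}N^{o(k)}$ on each instance. This solves Clique in time $g(k)N^{o(k)}$.

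For part 2, take an instance of $K\times K$ Clique with $K$ large. Split its rows evenly into $k=\lceil\sqrt{K\log K}\rceil$ groups. Create a vertex for each clique that picks one vertex from every row of a group. Join two such vertices if they come from different groups and their union is a clique. The new graph has a $k$-clique exactly when the instance is positive. It has at most $kK^{\lceil K/k\rceil}=2^{O(k)}$ vertices.

Lemma 5 with $\Delta=1$ gives $2^{O(k)}$ instances with $m=O(k)$ and $n,\|b\|_\infty\le2^{O(k)}$. The assumed algorithm solves all of them in time $2^{o(k^2)}=2^{o(K\log K)}$.

For part 3, we may assume $\varepsilon\le1$. Convert a CNF formula of length $L$ into an equisatisfiable 3-CNF formula with $s=O(L)$ clauses. Split the clauses evenly into $k=\lceil\sqrt s\rceil$ groups. Create a vertex for each satisfying assignment to the variables of a group, and join consistent assignments from different groups. Again there are $2^{O(k)}$ vertices. Lemma 5 with $\Delta=1$ now decides satisfiability in time $2^{O(k^{2-\varepsilon})}=2^{O(L^{1-\varepsilon/2})}$.

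Finally, we pass to binary variables. Take an instance from Lemma 5 with columns $a_1,\dots,a_n$. For $0\le r\le\|b\|_1$, the expression
$$P_r(\lambda)=[y^rz^b]\prod_{i=1}^n(1+yz^{a_i})^\lambda$$
is a polynomial in $\lambda$ of degree at most $r$. For an integer $\lambda\ge0$, it counts the binary solutions of the program in which every column is repeated $\lambda$ times and one extra constraint fixes the sum of all variables to $r$. On the other hand, $(-1)^rP_r(-1)$ counts the non-negative solutions of the original program with $\|x\|_1=r$.

We interpolate from $\lambda=0,\dots,r$ and sum over $r$. So Lemma 5 also holds for binary variables, and the three arguments above apply unchanged. ∎

### 3.4 Proof of Theorem 2

Let $g\in\mathbb F_p[y]$ with $g(0)=1$. Multiplying a series with constant term 1 by $(1-y^r)^c$ changes its coefficient of $y^r$ by $-c$ and leaves lower coefficients unchanged. So we can successively choose $c_1,\dots,c_D\in\{0,\dots,p-1\}$ with
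$$g\approx\prod_{r=1}^D(1-y^r)^{c_r}.$$

Put $Q_u=1+y+\dots+y^u$. Then $1-y^r=(1-y)Q_{r-1}$. Since $(1-y)^p=1-y^p\approx1$, we also have
$$1-y\approx(1-y)^{-(p-1)}\approx Q_D^{\,p-1}.$$
Thus $g$ agrees up to degree $D$ with a product of at most $Dp^2$ factors $Q_u$, each with $u\le D$.

Apply this to every $g_a$ in (1). Each factor $Q_u(z^a)$ becomes a variable with column $a$ and upper bound $u$. The resulting program has right-hand side $b_0$, and its number of solutions is congruent to $k!\,\kappa$ modulo $p$. It has $m=2k$ constraints, and $n$, $U$ and $\|b_0\|_\infty$ are $N^{O(1)}$.

Its columns are unit vectors or incidence vectors of edges of a bipartite graph, so the matrix is totally unimodular. Chinese remaindering recovers $\kappa$, which proves both statements. ∎

## 4 The counting algorithm

### 4.1 Overview of the algorithm

Let $X$ be a set of $t$ non-zero vectors in $\{-\Delta,\dots,\Delta\}^m$. For $\nu\in\mathbb Z_{\ge0}^X$, define the Laurent polynomial
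$$F_\nu=\prod_{a\in X}(1-z^a)^{\nu_a}.$$
The core of the algorithm is the following lemma.

**Lemma 8.** *Given $X$, $\nu$ and $b$, the coefficient $[z^b]F_\nu$ can be computed in time $(2tm\Delta)^{O(m)}(\|\nu\|_1+2)^{O(1)}$, apart from reading the input.*

We cannot expand $F_\nu$, since it may have about $(\Delta\|\nu\|_1)^m$ terms. Instead we multiply in one factor at a time and keep a table whose number of entries does not depend on $\nu$. A multiplication yields only the inner part of the next table. We recover the outer part from linear relations among the entries.

For the coefficients themselves, such relations can degenerate, for instance when $b$ lies on a hyperplane spanned by vectors of $X$. We therefore tabulate integrals of the form $\int_{[0,1]^m}F(z)\prod_jz_j^{\xi_j-1}\,dz$. These are rational functions of $\xi$, and their poles encode the coefficients of $F$. For large generic $\xi$, the relations have a unique solution. We evaluate at such points and then interpolate back to the pole that we need.

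### 4.2 Proof of Lemma 8

**Normalization.** Delete every $a$ with $\nu_a=0$. Append to $b$ and to each $a\in X$ a new coordinate equal to minus the sum of its coordinates. Then multiply the product by $\prod_{j=1}^{m+1}(1-z_j)^2$.

The target and all monomials of the old product have total degree zero. Every non-constant monomial of the new factor has positive total degree. So the required coefficient is unchanged. The parameters become at most $m+1$, $t+m+1$ and $m\Delta$, which does not affect the claimed running time.

After renaming, we may therefore assume that $e_1,\dots,e_m\in X$, that $\nu_a\ge1$ for all $a$, and that $\nu_{e_j}\ge2$ for all $j$. Call $\mu\in\mathbb Z^X$ *admissible* if $\mu\le\nu$ and $\mu$ satisfies these same lower bounds.

**Parameters.** A *basis* is a set of $m$ linearly independent vectors of $X$. For $S\subseteq X$, let $\mathbf 1_S\in\mathbb Z^X$ be its indicator vector, and write $\mathbf 1_a=\mathbf 1_{\{a\}}$. Define
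$$Z=\Big\{\sum_{a\in X}\lambda_aa:\ |\lambda_a|\le1\Big\},\qquad W=2Z\cap\mathbb Z^m,\qquad R=\Delta(\|\nu\|_1+2t).$$
Then $|W|\le(4t\Delta+1)^m$. For $c\in W$ and $0\le\mu\le\nu$, every exponent $y$ of $z^cF_\mu$ has $\|y\|_\infty\le R$. We may assume $\|b\|_\infty\le R$, since otherwise the answer is zero.

For a linearly independent set $T\subseteq X$ of size $m-1$, fix an order on $T$ and let $\ell_T(y)=\det(T,y)$. This is a non-zero linear form with integer coefficients of absolute value at most $H:=m!\,\Delta^m$. Let
$$\gamma=\big(1,\,H+1,\,\dots,\,(H+1)^{m-1}\big).$$
The last non-zero term of $\ell_T(\gamma)$ exceeds the sum of the absolute values of the others. Hence $|\ell_T(\gamma)|\ge1$.

Fix an integer $s\ge s_0:=2mHR(|W|+1)$, and put $\xi=s\gamma-b$. Every coordinate of $\xi$ exceeds $R$. So we can define a linear functional on Laurent polynomials with exponents in $[-R,R]^m$ by
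$$\Lambda(z^y)=\prod_{j=1}^m\frac1{\xi_j+y_j}.$$

**The table and its relations.** Put $I_\mu(c)=\Lambda(z^cF_\mu)$. By linearity,
$$I_{\mu+\mathbf 1_a}(c)=I_\mu(c)-I_\mu(c+a).\tag{3}$$
For admissible $\mu$, the *table* $J_\mu$ has an entry
$$J_\mu(c,S)=I_{\mu-\mathbf 1_S}(c)$$
for every $c\in W$ and every basis $S$. There are at most $(4t\Delta+1)^mt^m$ entries.

**Claim 9.** *Let $\mu$ be admissible. Let $S$ be a basis, $a\in S$ and $T=S\setminus\{a\}$, and suppose that $c,c+a\in W$. Then $J=J_\mu$ satisfies*
$$\ell_T\Big(\xi+c+\sum_{v\in X}\mu_vv\Big)\big(J(c,S)-J(c+a,S)\big)=\sum_{\substack{v\in X\\ \ell_T(v)\ne0}}\mu_v\,\ell_T(v)\,J(c,T\cup\{v\}).\tag{4}$$

*Proof.* Let $P=\sum_yP_yz^y$ be divisible by $1-z_j$, and write $\partial_j=\partial/\partial z_j$. Then
$$\Lambda\big(\xi_jP+z_j\partial_jP\big)=\sum_yP_y\prod_{i\ne j}\frac1{\xi_i+y_i}=0.$$
Indeed, $P$ vanishes at $z_j=1$, so $\sum_{y_j}P_y=0$ for each choice of the other coordinates of $y$.

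Take $P=z^cF_{\mu'}$ with $\mu'=\mu-\mathbf 1_T$. Since $\mu$ is admissible, $P$ is divisible by every $1-z_j$. For $r\ge1$ we have
$$z_j\partial_j(1-z^v)^r=rv_j\big((1-z^v)^r-(1-z^v)^{r-1}\big).$$
Applying the product rule for each $j$ gives the vector identity
$$\Big(\xi+c+\sum_v\mu'_vv\Big)I_{\mu'}(c)=\sum_{v:\ \mu'_v\ge1}\mu'_v\,I_{\mu'-\mathbf 1_v}(c)\,v.$$

Now apply $\ell_T$, which vanishes on $T$. If $\ell_T(v)\ne0$, then $T\cup\{v\}$ is a basis, $\mu'_v=\mu_v\ge1$, and $I_{\mu'-\mathbf 1_v}(c)=J(c,T\cup\{v\})$. Finally, (3) gives $I_{\mu'}(c)=J(c,S)-J(c+a,S)$. ∎

We next show that these equations determine the whole table from its entries in $Z$. The window $W$ was chosen so that the following holds for all bases at once.

**Claim 10.** *For every basis $S$ and every $c\in W$, there is a path from $c$ to a point of $Z$ that stays in $W$ and uses only steps $\pm a$ with $a\in S$.*

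*Proof.* Write $c=\sum_{a\in X}\lambda_aa$ with $|\lambda_a|\le2$. For each $a\in S$ with $|\lambda_a|>1$, take one step that decreases $|\lambda_a|$ by one. These steps stay in $W$. So we may assume that $|\lambda_a|\le1$ for $a\in S$. It follows that
$$\theta c+\sum_{a\in S}\delta_aa\in2Z\qquad\text{whenever }0\le\theta\le1\text{ and all }|\delta_a|\le1.\tag{5}$$

The points of $c+\sum_{a\in S}\mathbb Za$ are the vertices of a tiling of $\mathbb R^m$ by translates of the parallelepiped spanned by $S$. Consider the closed tiles that meet the segment from $c$ to $0$. Their vertices are integer points of the form (5), so they lie in $W$.

The union of these tiles is connected, and two intersecting tiles share a vertex. Their vertices and edges therefore form a connected graph. This graph contains $c$. It also contains the vertices of a tile containing $0$, and those lie in $Z$. ∎

**Claim 11.** *Let $\mu$ be admissible. A solution $J$ of the equations (4) is determined by its entries $J(c,S)$ with $c\in Z$.*

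*Proof.* The equations are linear and homogeneous. So suppose that all entries with $c\in Z$ vanish, and let $M$ be the largest absolute value of an entry. We show that $M=0$.

We have $|\ell_T(y)|\le mH\|y\|_\infty$ for every $y$. The right-hand side of (4) is thus at most $mHRM$ in absolute value. Moreover, $\|c-b+\sum_v\mu_vv\|_\infty\le2R$. Hence the first factor on the left has absolute value at least
$$s-2mHR\ge2mHR|W|.$$
It follows that
$$|J(c,S)-J(c+a,S)|\le\frac{M}{2|W|}\qquad\text{whenever }a\in S\text{ and }c,c+a\in W.$$

A shortest path as in Claim 10 has fewer than $|W|$ steps and ends at a zero entry. So every entry has absolute value at most $M/2$, and $M=0$. ∎

**Computing $\Lambda(F_\nu)$.** Start with the smallest admissible vector $\mu$. It has $\|\mu\|_1=t+m\le2t$, so each $F_{\mu-\mathbf 1_S}$ has at most $(4t\Delta+1)^m$ terms. We compute $J_\mu$ by expanding these polynomials.

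Now increase $\mu$ by one unit at a time until it equals $\nu$. If $c\in Z\cap\mathbb Z^m$ and $a\in X$, then $c+a\in W$, and (3) gives
$$J_{\mu+\mathbf 1_a}(c,S)=J_\mu(c,S)-J_\mu(c+a,S).$$
Together with the equations (4) for $\mu+\mathbf 1_a$, these values form a linear system. The true table $J_{\mu+\mathbf 1_a}$ solves it by Claim 9, and is its only solution by Claim 11. We find it by Gaussian elimination.

At the end, take $S=\{e_1,\dots,e_m\}$ and compute
$$\Lambda(F_\nu)=\sum_{c\in\{0,1\}^m}(-1)^{\|c\|_1}J_\nu(c,S).$$

**Recovering the coefficient.** Define
$$\Pi(s)=\prod_{j=1}^m\prod_{r=-2R}^{2R}(s\gamma_j+r),\qquad\Psi(s)=\Pi(s)\sum_y\frac{[z^y]F_\nu}{\prod_{j}(s\gamma_j+y_j-b_j)}.$$
Since $|y_j-b_j|\le2R$, the function $\Psi$ is a polynomial of degree at most $4Rm$. For integers $s\ge s_0$, it equals $\Pi(s)\Lambda(F_\nu)$. We compute it at $s=s_0,\dots,s_0+4Rm$ and interpolate.

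If $y_j\ne b_j$ for some $j$, then the term of $\Psi$ indexed by $y$ retains the factor $s\gamma_j$ and vanishes at $s=0$. Consequently,
$$\Psi(0)=\big((2R)!\big)^{2m}\,[z^b]F_\nu,$$
which gives the answer.

**Running time.** We solve $O(Rm\|\nu\|_1)$ linear systems, each with $(2tm\Delta)^{O(m)}$ equations and unknowns. Every table entry has absolute value at most $2^{\|\nu\|_1}$, and its denominator divides $\Pi(s)$. So the entries, and the coefficients of all the systems, have bit length polynomial in $m$ and $R$. Exact Gaussian elimination and interpolation take polynomial time in their input lengths. This proves Lemma 8. ∎

### 4.3 Proof of Theorem 3

We reduce to Lemma 8 by working modulo small primes and processing $b$ one digit at a time. The digit recursion is similar to the base-two recursion in [9].

**Preprocessing.** If the linear relaxation is empty, return zero. A zero column must have a finite upper bound $u_i$. Delete it and multiply the answer by $u_i+1$.

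Since the relaxation is bounded, no non-trivial non-negative combination of the columns $a_i$ with $u_i=\infty$ is zero. By linear programming duality, there is a vector $\eta$ with $\eta\cdot a_i>0$ for all these columns. After a small perturbation and scaling, $\eta$ is an integer vector of length $L^{O(1)}$ bits with $\eta\cdot a_i\ne0$ for every column. It can be found in polynomial time.

Whenever $\eta\cdot a_i<0$, replace $x_i$ by $u_i-x_i$. This preserves the count and at most doubles $t$. Now $\eta\cdot a_i\ge1$ for all $i$, so every solution has $\|x\|_1\le V:=\eta\cdot b$. The count is at most $(V+1)^n=2^{L^{O(1)}}$. It suffices to compute it modulo $L^{O(1)}$ primes $p$ with $n<p\le L^{O(1)}$.

**Reduction to polynomials.** Let $X$ be the set of distinct columns, and let $n_a$ be the multiplicity of $a\in X$. The count is the coefficient of $z^b$ in
$$\prod_{a\in X}(1-z^a)^{-n_a}\prod_{i:\ u_i<\infty}\big(1-z^{(u_i+1)a_i}\big).$$
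This series is well defined because $\eta$ is positive on $X$.

Fix $p$, and let $r\ge1$ be least with $p^r>V$. Multiplication by $\prod_a(1-z^{p^ra})$ does not change the coefficient of $z^b$, since $\eta\cdot p^ra>\eta\cdot b$. Modulo $p$, this multiplication replaces each exponent $-n_a$ by
$$p^r-n_a=(p-n_a)+\sum_{k=1}^{r-1}(p-1)p^k.$$
Hence the count is congruent to $[z^b]\prod_{k=0}^{r-1}G_k(z_1^{p^k},\dots,z_m^{p^k})$, where
$$G_0=\prod_{a\in X}(1-z^a)^{p-n_a}\prod_{i:\ u_i<\infty}\big(1-z^{(u_i+1)a_i}\big),\qquad G_k=\prod_{a\in X}(1-z^a)^{p-1}\quad(k\ge1).$$

Each $G_k$ is a product of at most $tp+n$ binomials. These use at most $t(U+1)$ distinct vectors, with entries at most $(U+1)\Delta$ in absolute value. By Lemma 8, any coefficient of any $G_k$ can be computed in time $(2tm\Delta U)^{O(m)}L^{O(1)}$.

**Dynamic programming.** Let $C_k(c)=[z^c]\prod_{j=k}^{r-1}G_j(z_1^{p^{j-k}},\dots,z_m^{p^{j-k}})$. We need $C_0(b)$ modulo $p$. We have $C_r(0)=1$ and $C_r(c)=0$ for $c\ne0$. For $k<r$,
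$$C_k(c)=\sum_{c'\in\mathbb Z^m}\big([z^{c-pc'}]G_k\big)\,C_{k+1}(c').$$

Put $\rho=(t+U+1)\Delta$. Since $n<p$, every exponent of $G_k$ has $\ell_\infty$-norm at most $p\rho$. Suppose that $\|c-b/p^k\|_\infty\le2\rho$. Then every $c'$ contributing to the sum satisfies
$$\|c'-b/p^{k+1}\|_\infty\le\frac{2\rho+p\rho}{p}\le2\rho.$$
So only $(4\rho+1)^m$ states are needed at each of the $r=L^{O(1)}$ levels, with at most $(4\rho+1)^{2m}$ calls to Lemma 8 per level.

The total time is $(2tm\Delta U)^{O(m)}L^{O(1)}$. The second bound of the theorem follows from $t\le(2\Delta+1)^m$ and $m^m\le2^{m^2}$. ∎

### 4.4 Proof of Corollary 4

For part 1, introduce a binary variable for each position. The distance to each given string is an affine function of these variables with linear coefficients $\pm1$. Add one slack variable per string and apply Theorem 3 with $m=k$ and $\Delta=U=1$.

For part 2, associate with block $i$ the Laurent polynomial $\sum_xz^{A_ix}$, where $x$ ranges over the feasible assignments of that block. Its exponents have norm at most $w\Delta U$, and its coefficients sum to at most $(U+1)^w$. So the number $r$ of distinct polynomials is bounded in terms of the parameters. Call them $f_1,\dots,f_r$, and let $f_j$ occur $n_j$ times. The required count is $[z^b]\prod_jf_j^{n_j}$.

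For an integer $\lambda\ge0$, form a program with $m+r$ constraints and right-hand side $(b,n_1,\dots,n_r)$. For every term $cz^a$ of $f_j$, include $\lambda c$ copies of the column $(a,e_j)$. Its number of non-negative solutions is
$$[z^by_1^{n_1}\cdots y_r^{n_r}]\ \exp\Big(\lambda\sum_{j=1}^r\sum_{q\ge1}\frac{y_j^q}{q}f_j(z_1^q,\dots,z_m^q)\Big).$$
This is a polynomial in $\lambda$ of degree at most $n=\sum_jn_j$. Its coefficient of $\lambda^n$ is $[z^b]\prod_j(f_j^{n_j}/n_j!)$. Evaluate it at $\lambda=0,\dots,n$ using Theorem 3, and interpolate. ∎

## 5 Conclusion

Under the stated hypotheses, the optimal exponents for counting solutions of $m$ equations are $\Theta(m^2)$ for the coefficient size and $\Theta(m)$ for the upper bounds. The number of variables and the length of $b$ contribute only a fixed polynomial. Three questions remain.

- What is the best constant $c$ for which (#IP) with a $0/1$ matrix can be solved in time $2^{cm^2}L^{O(1)}$? Our upper and lower bounds differ by a constant factor in the exponent.
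- Can the number of solutions be *approximated* in time $(m\Delta)^{O(m)}L^{O(1)}$? Our reductions use exact residues, so they do not exclude this.
- Does the lower bound for $0/1$ matrices follow from $\mathrm{FPT}\ne\#\mathrm W[1]$ alone?
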